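# A short proof that pebbling price is PSPACE-hard to approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Lauria, Nordström and Vinyals proved that the standard and the reversible pebbling price of a single-sink DAG of fan-in 2 are PSPACE-hard to approximate within any additive constant. We give a short, self-contained proof. One reduction, built from one kind of gadget, handles both games: true formulas give graphs that are cheap even in the reversible game, and false formulas give graphs that are expensive even in the standard game. The same proof gives the additive gap $|G|^{1/3-\varepsilon}$, previously known only for the standard game.

## 1. Introduction

Let $G$ be a DAG with $|G|$ vertices and a single sink $z$. A *configuration* is a set of vertices, which are said to carry pebbles. A *standard pebbling* is a sequence of configurations in which each move either removes a pebble or places one on a vertex whose predecessors all carry pebbles. In a *reversible* pebbling [1], a removal also requires that all predecessors carry pebbles.

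The *space* of a pebbling is the size of its largest configuration. The prices $\operatorname{Peb}(G)$ and $\operatorname{RPeb}(G)$ are the least space of a standard, respectively reversible, pebbling from $\emptyset$ to $\{z\}$. Clearly $\operatorname{Peb}(G)\le\operatorname{RPeb}(G)$. *Fan-in 2* means that every vertex has at most two predecessors.

### Previous results

Gilbert, Lengauer and Tarjan [6] proved that deciding $\operatorname{Peb}(G)\le s$ is PSPACE-complete. Chan, Lauria, Nordström and Vinyals [3] proved the same for $\operatorname{RPeb}$. Their main theorem strengthens both results.

**Theorem A** ([3, Theorem 3.4]). *For every fixed integer $K\ge1$, and for each of the two games, it is PSPACE-complete to decide whether a single-sink DAG of fan-in 2 has price at most $s$ or at least $s+K$.*

Their proof starts from a gap of one and amplifies it, so it must account for every pebble.

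- For the reversible game, they determine the exact price of pyramids, using the equivalence with the Dymond–Tompa game [2]. From pyramids they build "Christmas trees" and "turnpikes", and then literal, clause, conjunction and quantifier gadgets. A graph product amplifies the gap [3, Sections 5–8].
- For the standard game, they apply a different graph product to the reduction of [6]; see [3, Section 9].

Demaine and Liu [5] gave another proof for the standard game and increased the gap to $|G|^{1/3-\varepsilon}$. They widen the gadgets of [6] and put pebblings into normal forms. Their result does not cover the reversible game, for which I know of no proof other than that of [3].

### What is new

**Theorem 1.** *Given a quantified 3-CNF formula $\Phi$ and an integer $K\ge1$, one can construct in time $\operatorname{poly}(|\Phi|,K)$ an integer $s$ and a single-sink DAG $G$ of fan-in 2, with $|G|\le\operatorname{poly}(|\Phi|)\cdot K^3$, such that*

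$$\Phi\text{ is true}\ \Longrightarrow\ \operatorname{RPeb}(G)\le s,\qquad\qquad \Phi\text{ is false}\ \Longrightarrow\ \operatorname{Peb}(G)\ge s+K .$$

**Corollary 2.** *Theorem A holds. It also holds with $|G|^{1/3-\varepsilon}$ in place of $K$, for every fixed $0<\varepsilon<1/3$.*

*Proof.* Both problems are in PSPACE: guess the moves one at a time and apply Savitch's theorem, $\mathrm{NPSPACE}=\mathrm{PSPACE}$ [9]. Deciding the truth of a quantified 3-CNF is PSPACE-complete [10], so hardness follows from Theorem 1 and $\operatorname{Peb}\le\operatorname{RPeb}$.

For the larger gap, write the size bound as $aK^3$ with $a=\operatorname{poly}(|\Phi|)$, and take $K=a^{\lceil1/\varepsilon\rceil}$. Then $|G|\le K^{3+\varepsilon}$, so $|G|^{1/3-\varepsilon}\le K$. ∎

The two classical theorems just quoted are the only outside results in the proof. In particular, the PSPACE-completeness of both games is reproved here, as the case $K=1$. To my knowledge, both the common reduction and the polynomial gap for reversible pebbling are new.

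The proof is simpler for three reasons.

1. It proves no reversible lower bound. The only lower bound concerns the standard game, and it needs no normal form for pebblings.
2. It tolerates logarithmic errors and produces the gap directly. The exact price formulas and graph products of [3] are therefore not needed, and we do not reprove them.
3. It uses one gadget, through one lower bound (Lemma 3) and one upper bound (Lemma 5).

**Borrowed ideas.** Lemma 3 adapts Cook's argument for pyramids [4]. Lemma 4 is a weak form of Královič's bound for trees [8], proved by the kind of strategy used in [3, Section 5]. The two-step chain for a literal, the decreasing costs that order the quantifiers, and the asymmetric treatment of an existential variable follow [6]. Widening the literals to create a gap is the idea of [5].

## 2. The gadget

Let $h\ge1$, and let $X_1,\dots,X_p$ be nonempty sets of previously constructed vertices, with $0\le p\le3$. We define the *gadget of toll $h$ that reads* $(X_1,\dots,X_p)$. The vertices in the sets $X_q$ are its *inputs* and are not part of it.

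A *reader* begins with a new source $r_0$. For $q=1,\dots,p$, and for each $u\in X_q$, add a vertex with predecessors $r_{q-1}$ and $u$. Make these $|X_q|$ vertices the leaves of a balanced binary tree directed towards its root $r_q$. The *end* of the reader is $r_p$.

The gadget consists of $h$ disjoint readers with a pyramid on top. The pyramid vertices are the sets $\langle a,b\rangle=\{a,a+1,\dots,b\}$ for $1\le a\le b\le h$. The vertex $\langle a,a\rangle$ is the end of the $a$-th reader. For $a<b$, the predecessors of $\langle a,b\rangle$ are $\langle a,b-1\rangle$ and $\langle a+1,b\rangle$. The *output* is $\langle1,h\rangle$.

Every vertex of the gadget has at most two predecessors, of which at most one is an input. Every vertex of the gadget has a path to the output.

When a set of gadgets is used as a set of vertices, it means the set of their outputs. The following three terms, in contrast, refer to whole gadgets. A gadget or set of gadgets *holds* all the pebbles anywhere in it. A gadget is *empty* if it holds no pebble. A set of gadgets is *full* if none of its members is empty.

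### 2.1 Lower bound in the standard game

Fix a standard pebbling. A time interval *visits* a set $X$ if each vertex of $X$ carries a pebble at some time in the interval. A *run* of the gadget above is an interval $[\tau_0,\tau_p]$, with times $\tau_0\le\dots\le\tau_p$, such that:

- the gadget holds at least $h$ pebbles at every time in $[\tau_0,\tau_p]$;
- for each $q$, the *phase* $I_q=[\tau_{q-1},\tau_q]$ visits $X_q$.

Thus a run resembles a procedure call, which keeps a stack frame of size $h$ while it evaluates $X_1,\dots,X_p$ in order.

**Lemma 3.** *If an interval $I$ visits a set $X$ of gadgets, and $X$ is not full at the start of $I$, then $I$ contains a run of a member of $X$.*

*Proof.* Take a member that is empty at the start $\sigma$ of $I$. Its output carries a pebble at some time $\sigma'\in I$. Call a reader together with a path from its end to the output a *route*. All routes are pebble-free at time $\sigma$, and none is at time $\sigma'$. Let $\tau$ be the last time in $[\sigma,\sigma']$ at which some route is pebble-free. Let that route consist of the reader $W_1$ and the path $v_1,\dots,v_h$, where $v_1$ is the end of $W_1$.

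Every vertex of this route is pebbled during $(\tau,\sigma']$, and it first receives a pebble only after its predecessors in the route have. Let $\tau_q$ be the first time after $\tau$ at which the vertex $r_q$ of $W_1$ is pebbled. Each leaf of the $q$-th tree receives a pebble during $[\tau_{q-1},\tau_q]$, so this interval visits $X_q$. Moreover, $v_2,\dots,v_h$ are pebble-free throughout $[\tau_0,\tau_p]$.

Each step of the path adds one element, so we can write $v_j=\{a_1,\dots,a_j\}$. For $j\ge2$, let $W_j$ consist of the $a_j$-th reader and a path from its end to $v_j$, with $v_j$ omitted. For every $j$, the pyramid vertices in $W_j$ contain $a_j$ and none of $a_{j+1},\dots,a_h$. Hence $W_1,\dots,W_h$ are disjoint.

Each set $W_j\cup\{v_2,\dots,v_h\}$ contains a route, and no route is pebble-free during $[\tau_0,\tau_p]$. So each $W_j$ contains a pebble at every time in this interval. ∎

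### 2.2 Upper bound in the reversible game

Write $P\leftrightarrow_s Q$ if there is a reversible pebbling of space at most $s$ from $P$ to $Q$. This relation is symmetric and transitive. Let $\operatorname{cost}(v\mid P)$ be the least $s$ with $P\leftrightarrow_s P\cup\{v\}$. Let $\operatorname{cost}(X\mid P)$ be its maximum over $v\in X$, taken to be $|P|$ if $X=\emptyset$.

We use two rules:

$$P\leftrightarrow_s Q\quad\Longrightarrow\quad P\cup R\ \leftrightarrow_{s+|R|}\ Q\cup R, \tag{1}$$

$$P\leftrightarrow_s Q\ \text{ and }\ \operatorname{cost}(v\mid Q)\le s\quad\Longrightarrow\quad \operatorname{cost}(v\mid P)\le s+1. \tag{2}$$

For (1), keep $R$ pebbled and skip all moves on $R$. For (2), go from $P$ to $Q$, then to $Q\cup\{v\}$, and then by (1) to $P\cup\{v\}$.

**Lemma 4.** *In a DAG of fan-in 2, if every path ending at $v$ has at most $d$ vertices, then $\operatorname{cost}(v\mid\emptyset)\le f(d):=d+\lceil\log_2d\rceil$.*

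*Proof.* We use induction on $d$; the case $d=1$ is trivial. Let $d\ge2$, $k=\lfloor d/2\rfloor$ and $v_0=v$. For $j=1,\dots,k$, let $v_j$ be a predecessor of $v_{j-1}$ and let $u_j$ be the other one. Below, skip any vertex that does not exist or is already pebbled.

Pebble $u_1,\dots,u_k,v_k$ in turn, keeping the earlier ones. By induction and (1), this takes space at most

$$j-1+f(d-j)\le f(d)-1\quad\text{for }u_j,\qquad\quad k+f(\lceil d/2\rceil)=f(d)-1\quad\text{for }v_k.$$

Next place pebbles directly on $v_{k-1},\dots,v_1$, reaching at most $2k\le f(d)-1$ pebbles. Finally pebble $v$, and undo everything else while keeping $v$. ∎

**Lemma 5.** *Suppose all tolls and all sizes $|X_q|$ are at most $L$, where $L\ge 2$. There is an integer $\delta=O(\log L)$, depending only on $L$, such that the following hold for every configuration $P$.*

*(a) If $v$ is the output of a gadget with toll $h$ and set of inputs $U$, then $\operatorname{cost}(v\mid P)\le h+\delta+\operatorname{cost}(U\mid P)$.*

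*(b) If $X$ is a set of gadgets of toll at most $h$ whose inputs lie in $P$, then $P\leftrightarrow_s P\cup X$ for $s=|P\cup X|+h+\delta$.*

*Proof.* (a) A path inside the gadget has at most $h+3(1+\lceil\log_2L\rceil)$ vertices. By Lemma 4, the gadget on its own, without its inputs, has a reversible pebbling from $\emptyset$ to $\{v\}$ of space at most $h+\delta$, for a suitable $\delta=O(\log L)$.

Perform this pebbling on top of $P$. When a move from $Q$ to $Q'$ needs an input $u$, replace it by

$$P\cup Q\ \leftrightarrow\ P\cup\{u\}\cup Q\ \leftrightarrow\ P\cup\{u\}\cup Q'\ \leftrightarrow\ P\cup Q'.$$

By (1), this takes space at most $h+\delta+\operatorname{cost}(u\mid P)$.

(b) Add the outputs one at a time, using (a). ∎

## 3. The reduction

Let $\Phi$ have variables $x_1,\dots,x_n$, listed from the outermost quantifier inwards, and clauses $C_1,\dots,C_m$. We may assume that each clause has exactly three distinct literals: repeatedly replace a shorter clause $C$ by $(C\vee y)\wedge(C\vee\bar y)$, with a new innermost variable $y$. For an assignment $\alpha$ to an initial segment of the variables, let $\Phi_\alpha$ be the remaining quantified formula.

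Let $w$ be a positive integer, chosen in Section 6, and put

$$t=(2n+3)w,\qquad N=(n+3)t .$$

The graph $G$ consists of the following sets of disjoint gadgets. Here $1\le i\le n$, $\ \ell\in\{x_i,\bar x_i\}$ and $1\le j\le m$.

| Set | Number of gadgets | Toll | Each gadget reads |
|---|---|---|---|
| $A_\ell$, except as in the next row | $w$ | $(n+3-i)t$ | nothing |
| $A_{\bar x_i}$, for $x_i$ existential | $w$ | $2t$ | $A_{x_i}$ |
| $B_\ell$ | $w$ | $t$ | $A_\ell$ |
| $D_j$ | $N$ | $t$ | $B(C_j):=\bigcup_{\ell\in C_j}B_\ell$ |
| $F_{n+1}$ | $N$ | $t$ | $(D,\ B)$ |
| $F_i$, for $x_i$ existential | $N$ | $t$ | $(F_{i+1},\ F_{i+1},\ A_{\bar x_i})$ |
| $F_i$, for $x_i$ universal | $N$ for each $\ell\in\{x_i,\bar x_i\}$ | $t$ | $(F_{i+1},\ A_\ell)$ |
| the last gadget, with output $z$ | $1$ | $1$ | $F_1$ |

In the table, $D$ is the union of all the $D_j$, and $B$ is the union of the $B_\ell$ over all $2n$ literals.

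The graph is acyclic and has fan-in 2. Every output other than $z$ is read by some gadget, so $z$ is the only sink. We fix $\delta$ from Lemma 5 with $L=(m+2)N$.

The intended strategy stores $B_\ell$ for each true literal and $A_\ell$ for each false one. When it checks a clause, it has $n+2$ nested runs of toll $t$ and $2nw$ pebbles on literals. It needs $w$ more pebbles for each false literal of that clause. The total reaches $N$ exactly when all three literals are false.

## 4. A cheap standard pebbling makes $\Phi$ true

**Proposition 6.** *If $\operatorname{Peb}(G)<N$, then $\Phi$ is true.*

*Proof.* Fix a standard pebbling of $G$ of space less than $N$. A set of $N$ gadgets is never full, so Lemma 3 gives:

**(i)** An interval that visits a set of $N$ gadgets contains a run of one of them.

Call an interval *$i$-deep* if each of $F_1,\dots,F_i$ holds at least $t$ pebbles throughout it. Suppose that $J$ is $i$-deep, that $A_\ell$ has toll at least $(n+3-i)t$, and that $A_\ell$ is not full at a time $\tau\in J$. Then:

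**(ii)** The part of $J$ from $\tau$ on does not visit $A_\ell$.

**(iii)** If $Y$ is a set of gadgets that each read $A_\ell$, and $Y$ is not full at a time $\tau'\ge\tau$ in $J$, then the part of $J$ from $\tau'$ on does not visit $Y$.

Indeed, if (ii) failed, Lemma 3 would give a run of a member of $A_\ell$ inside $J$. During that run there would be at least $it+(n+3-i)t=N$ pebbles. If (iii) failed, Lemma 3 would give a run of a member of $Y$ in the part of $J$ from $\tau'$ on. That run visits $A_\ell$, contradicting (ii).

Let $1\le i\le n+1$, and let $\alpha$ assign $x_1,\dots,x_{i-1}$. Call an interval *$\alpha$-good* if:

- it is $(i-1)$-deep and visits $F_i$;
- $A_\ell$ is full throughout it, for every literal $\ell$ that $\alpha$ makes false.

The whole pebbling visits every vertex, so it is good for the empty assignment. It therefore suffices to prove the following claim, which we do by downward induction on $i$.

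> If there is an $\alpha$-good interval $I$, then $\Phi_\alpha$ is true.

Note that any run of a member of $F_i$ inside $I$ is $i$-deep.

**Base case: $i=n+1$.** By (i), $I$ contains a run of a member of $F_{n+1}$, with phases $I_1,I_2$. Every $A_\ell$ has toll at least $2t$, and $I_2$ visits every $B_\ell$. So (iii), with $\tau'=\tau$, shows that at each time in $I_1$, and for each literal $\ell$, at least one of $A_\ell$ and $B_\ell$ is full.

Suppose that $\alpha$ falsifies $C_j$. By (i), $I_1$ contains a run of a member of $D_j$, and this run visits $B(C_j)$. At some time in this run, $B(C_j)$ holds at least $3w$ pebbles. This is clear if $B(C_j)$ is full at the start of the run, and otherwise it follows from Lemma 3, since $t\ge3w$. At that time the following disjoint parts of $G$ hold at least:

- $(n+2)t$ pebbles in $F_1,\dots,F_{n+1}$ and $D_j$;
- $3w$ pebbles in $B(C_j)$;
- $w$ pebbles in $A_\ell$, for each of the three literals of $C_j$, since they are false;
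- $w$ pebbles in $A_\ell\cup B_\ell$, for each of the other $2n-3$ literals.

The total is $(n+2)t+(2n+3)w=N$, a contradiction. So $\alpha$ satisfies every clause.

**Universal $x_i$.** Let $\ell$ be either literal of $x_i$. By (i), $I$ contains a run of a member of $F_i$ that reads $(F_{i+1},A_\ell)$. Its phase $I_2$ visits $A_\ell$, so by (ii) the set $A_\ell$ is full throughout its phase $I_1$. Hence $I_1$ is good for the extension of $\alpha$ that makes $\ell$ false. By induction, both extensions of $\alpha$ give true formulas.

**Existential $x_i$.** By (i), $I$ contains a run of a member of $F_i$. Its phases $I_1$ and $I_2$ both visit $F_{i+1}$, and $I_3$ visits $A_{\bar x_i}$. By (iii) with $\ell=x_i$ and $Y=A_{\bar x_i}$, either $A_{x_i}$ is full throughout $I_1$, or $A_{\bar x_i}$ is full throughout $I_2$.

In the first case, $I_1$ is good for the extension of $\alpha$ that makes $x_i$ false. In the second, $I_2$ is good for the extension that makes $x_i$ true. By induction, some extension gives a true formula. ∎

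## 5. A true $\Phi$ gives a cheap reversible pebbling

**Proposition 7.** *If $\Phi$ is true, then $\operatorname{RPeb}(G)\le N-w+(n+3)(\delta+1)$.*

*Proof.* Put

$$M=(2n+2)w=t-w,\qquad s_i=M+(n+3-i)(t+\delta+1).$$

For an assignment $\alpha$ to $x_1,\dots,x_{i-1}$, let $P_\alpha$ consist of the outputs of $B_\ell$ for its true literals and the outputs of $A_\ell$ for its false literals. Thus $|P_\alpha|=2(i-1)w$. We prove the following claim by downward induction on $i$.

> If $\Phi_\alpha$ is true, then $\operatorname{cost}(F_i\mid P_\alpha)\le s_i$.

**Base case: $i=n+1$.** Each $B_\ell$ either lies in $P_\alpha$ or has all its inputs there. By Lemma 5(a), $\operatorname{cost}(B\mid P_\alpha)\le M+t+\delta$.

Each clause $C_j$ has at most two false literals, so $Q=P_\alpha\cup B(C_j)$ has size at most $M$. Lemma 5 gives

$$P_\alpha\leftrightarrow_{M+t+\delta}Q\qquad\text{and}\qquad \operatorname{cost}(D_j\mid Q)\le M+t+\delta .$$

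By (2), $\operatorname{cost}(D_j\mid P_\alpha)\le M+t+\delta+1$. We have now bounded the cost of every input of $F_{n+1}$, and Lemma 5(a) gives $\operatorname{cost}(F_{n+1}\mid P_\alpha)\le s_{n+1}$.

**Inductive step: $i\le n$.** Fix $v\in F_i$. We choose a literal $\ell$ of $x_i$, and let $\beta$ extend $\alpha$ by making $\ell$ false. If $x_i$ is universal, choose $\ell$ so that the gadget of $v$ reads $A_\ell$. If $x_i$ is existential, choose $\ell$ so that $\Phi_\beta$ is true. In both cases $\Phi_\beta$ is true.

The configuration $P_\alpha\cup A_{x_i}\cup A_{\bar x_i}\cup B_{\bar\ell}$ has size at most $M$. By Lemma 5(b), we can reach it from $P_\alpha$ by adding these three sets in the order written. We can also reach it from $P_\beta$ by adding $A_{\bar\ell}$, which reads either nothing or $A_\ell$. All the tolls involved are at most $(n+3-i)t$, so

$$P_\alpha\leftrightarrow_{s_i-1}P_\beta. \tag{3}$$

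Starting from $P_\beta$, every input of the gadget of $v$ has cost at most $s_{i+1}$. For the inputs in $F_{i+1}$, this is the induction hypothesis. The other inputs already lie in $P_\beta$, unless $x_i$ is existential and $\ell=x_i$. In that case they form $A_{\bar x_i}$, which has toll $2t$ and reads $A_{x_i}\subseteq P_\beta$. Its cost is then at most $M+2t+\delta\le s_{i+1}$.

Lemma 5(a) now gives $\operatorname{cost}(v\mid P_\beta)\le t+\delta+s_{i+1}=s_i-1$. By (2) and (3), $\operatorname{cost}(v\mid P_\alpha)\le s_i$. This proves the claim.

Finally, apply Lemma 5(a) to the last gadget:

$$\operatorname{RPeb}(G)=\operatorname{cost}(z\mid\emptyset)\le1+\delta+s_1=N-w+(n+3)(\delta+1).\qquad∎$$

## 6. Proof of Theorem 1

If $w\ge(n+m)^2$, then $\delta=O(\log w)$, and hence $(n+3)(\delta+1)=O(\sqrt w\log w)$, with absolute constants. This is at most $w/2$ once $w$ is at least some absolute constant $w_0$. Take

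$$w=\max\{2K,\ (n+m)^2,\ w_0\},\qquad s=N-K.$$

If $\Phi$ is true, Proposition 7 gives $\operatorname{RPeb}(G)\le N-w/2\le s$. If $\Phi$ is false, Proposition 6 gives $\operatorname{Peb}(G)\ge N=s+K$.

There are $O((n+m)N)$ gadgets, each with $O(mN^2)$ vertices, and $N=O(n^2w)$. Therefore

$$|G|=O\big((n+m)^8w^3\big)\le\operatorname{poly}(|\Phi|)\cdot K^3.$$

The graph can be written down from the table in time polynomial in its size. ∎

**Remark.** Theorem 1 gives the same hardness for every graph parameter that lies between $\operatorname{Peb}$ and $\operatorname{RPeb}$. This includes the Dymond–Tompa and Raz–McKenzie prices, which equal $\operatorname{RPeb}$ [2], and the blue pebbling price of Jaser and Torán [7].
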